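# Proper Learning of Deterministic Two-Tape Automata in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that deterministic two-tape automata can be learned in polynomial time from membership and equivalence queries, by a learner whose hypotheses are all deterministic two-tape automata. The known polynomial algorithm, due to Yokomori (1993), conjectures and returns nondeterministic automata, for which equivalence is undecidable in general. The difficulty is that queries do not reveal the order in which the target reads its tapes. Our learner searches along each tape separately: either one search closes quickly, or one of them has met a new state of the target. For a target with $n$ states, every hypothesis has $O(n^5)$ states, however long the counterexamples are. Consequently, two-tape automata can be minimized up to a polynomial in polynomial time, whereas we prove that exact minimization is NP-hard. The same algorithm properly learns deterministic linear automata.

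## 1 Introduction

In 1959, Rabin and Scott [10] introduced finite automata with two one-way input tapes, in which the current state determines the tape that is read next. These automata recognize the *deterministic rational relations*. They occur in the theory of program schemata [7] and as the multipliers of asynchronously automatic groups [3]. Determinism makes a great difference here. For nondeterministic two-tape automata even universality is undecidable [4], whereas equivalence of deterministic ones is decidable [2], and in fact in polynomial time [5].

Angluin [1] proved that one-tape automata can be learned in polynomial time from a teacher who answers *membership queries* and *equivalence queries*. In 1993, Yokomori [16] obtained a polynomial algorithm for deterministic two-tape targets. His learner is *improper*: its hypotheses and its output are nondeterministic. It thus leaves the class in which equivalence queries can be answered, and its output cannot be repaired by a subset construction, since there is none for two tapes. Whether deterministic hypotheses suffice has, to our knowledge, remained open since then.

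The obstacle is that a two-tape automaton can have infinitely many residuals. A learner that reads ahead on the wrong tape finds ever more pairs of words with different behaviour, although none of them corresponds to a state. Moreover, several reading orders may be correct, and we will see that finding the best one is NP-hard.

In this paper we present CatchUp, an algorithm that learns deterministic two-tape automata properly. Let $n$ be the number of states of the target, $k$ the size of the alphabet, and $m$ the length of the longest counterexample. Our results are as follows.

- CatchUp is deterministic, needs no bound on $n$, and runs in *polynomial time* in $n$, $k$ and $m$. Every hypothesis is a *deterministic two-tape automaton* (Theorem 3.8).
- Every hypothesis has at most $24n^5$ states, and there are $O(n^9)$ equivalence queries. Both bounds are *independent of $m$*.
- Given a deterministic two-tape automaton, one can compute in polynomial time an equivalent one whose size is *polynomial in the optimum*. Attaining the optimum is NP-hard (Theorems 4.2 and 4.3).
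- *Deterministic linear automata*, which read one word from both ends, are properly learnable within the same bounds (Theorem 4.4).

*Related work.* The closest earlier result is Yokomori's [16]. Other positive results avoid the choice of a reading order. Vilar [14] learns subsequential transducers from queries that return the second word given the first. Melideo and Varricchio [8] learn two-tape automata with a unary second tape, using multiplicity automata. Takada [12] reduces the learning of even linear languages, where two heads alternate strictly, to the one-tape case. Nagy [9] gives a Myhill–Nerode type characterization for the larger class recognized by deterministic linear automata.

We use three standard tools: a growing set of test suffixes [1], the binary search of Rivest and Schapire [11], and the language of *apartness*, with rules that extend a set of pairwise apart elements, from the $L^{\#}$ algorithm of Vaandrager et al. [13]. The new ingredients are the search along single tapes (Lemma 2.4) and its combination with short names (Lemma 2.7). Together they let the learner discover a new state at an additive cost.

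Section 2 introduces two-tape automata and alignment. Section 3 presents the algorithm, and Section 4 its applications. All proofs are in Appendix A.

## 2 Two-Tape Automata and Alignment

We fix an alphabet $\Sigma$ of size $k$. A *pair* is an element of $\Sigma^*\times\Sigma^*$. Pairs are concatenated componentwise, the empty pair is written $\varepsilon$, and $|(x,y)|=|x|+|y|$. If $z=ps$, then $p$ is a *prefix* and $s$ a *suffix* of $z$. The *symbols* of the two tapes are
$$I_1=\{(a,\varepsilon)\mid a\in\Sigma\},\qquad I_2=\{(\varepsilon,a)\mid a\in\Sigma\}.$$
For a tape $i\in\{1,2\}$, we write $\bar\imath$ for the other tape. Elements of $I_1^*$ commute with elements of $I_2^*$. We identify a set of pairs with its characteristic function.

**Definition 2.1.** A *(deterministic two-tape) automaton* is a tuple $\mathcal A=(Q,q_0,\tau,\delta,F)$, where

- $Q$ is a finite set of states, $q_0\in Q$ is initial, and $F\subseteq Q$ is the set of accepting states;
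- $\tau\colon Q\to\{1,2\}$ gives the tape that each state reads;
- $\delta(q,c)\in Q$ is defined for all $q\in Q$ and $c\in I_{\tau(q)}$.

A *configuration* consists of a state and a pair. A *step* has the form $(q,cb)\to(\delta(q,c),b)$ with $c\in I_{\tau(q)}$. We write $q\cdot p$ for the configuration reached from $(q,p)$ when no further step is possible. The automaton *accepts* $p$ if $q_0\cdot p=(q,\varepsilon)$ with $q\in F$. It *recognizes* the set of pairs that it accepts.

If $q\cdot p=(q',b)$, we call $b$ the *buffer*. It lies entirely on the tape that $q'$ does not read. Steps remain possible when the input is extended, so
$$q\cdot p=(q',b)\quad\Longrightarrow\quad q\cdot(ps)=q'\cdot(bs).\tag{1}$$

From now on, $\mathcal A$ is an automaton with $n$ states that recognizes $R$.

**Definition 2.2.** A pair $p$ is *aligned, with state $q$*, if $q_0\cdot p=(q,\varepsilon)$. Pairs $p,p'$ are *equivalent*, written $p\equiv p'$, if $R(pe)=R(p'e)$ for all pairs $e$.

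By (1), we have
$$q_0\cdot p=q_0\cdot p'\quad\Longrightarrow\quad p\equiv p'.\tag{2}$$
Hence the aligned pairs meet at most $n$ equivalence classes.

Other pairs are less well behaved. Consider the automaton for the equality relation on $\{a,b\}^*$ that alternates between the tapes, starting with tape 1. The pair $(\varepsilon,ab)$ is not aligned, and its extensions on tape 2 are pairwise inequivalent. Its extensions on tape 1, however, let the automaton use up its buffer. They meet only the classes of $(a,ab)$, $(ab,ab)$ and $(b,ab)$ until an aligned pair is reached. The next lemma says that every pair has such a direction.

**Definition 2.3.** An *$i$-tree with root $p$* is a finite set $T\subseteq pI_i^*$ that contains $p$, such that $puc\in T$ implies $pu\in T$ for all $u\in I_i^*$ and $c\in I_i$. Its elements are *nodes*, and those other than $p$ are *proper nodes*. The tree *leaks* if $td\in R$ for some $t\in T$ and some nonempty $d\in I_{\bar\imath}^*$.

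A leak shows that $t$ cannot serve as a state that reads tape $i$, since such a state would reject $d$.

**Lemma 2.4 (Catching up).** *For every pair $p$ there is a tape $i$ such that, for every $i$-tree $T$ with root $p$ and without aligned proper nodes,*

1. *the proper nodes of $T$ meet at most $n\,|p|$ equivalence classes, and*
2. *$T$ does not leak.*

The learner can observe neither alignment nor equivalence. It can, however, establish that two pairs are inequivalent.

**Definition 2.5.** Let $E$ be a finite set of pairs, called *tests*. Pairs $p,p'$ are *apart*, written $p\mathrel{\#}p'$, if $R(pe)\ne R(p'e)$ for some $e\in E$. Otherwise we write $p\sim p'$.

The relation $\sim$ is an equivalence relation that contains $\equiv$, and it can be decided by membership queries. Pairs that are apart stay apart when $E$ grows.

The bound in Lemma 2.4 depends on the length of the root. We therefore need short substitutes for long pairs.

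**Definition 2.6.** Let $X$ be a finite, nonempty, prefix-closed set of pairs. Its *class graph* has the $\sim$-classes of $X$ as vertices. It has an edge $[g]\xrightarrow{c}[gc]$ whenever $c$ is a symbol and $g,gc\in X$. The *name* of a class $C$ is the product of the labels on a shortest path from $[\varepsilon]$ to $C$. Among the shortest paths, we take one with the lexicographically least sequence of labels.

Every class is reachable from $[\varepsilon]$, so every class has a name.

**Lemma 2.7 (Short names).** *If $z\in X$ is aligned, then the name of $[z]$ has length less than $n$.*

## 3 Learning Algorithm

We consider the following game.

**Definition 3.1.** The teacher has an automaton $\mathcal A$ that recognizes $R$. The learner knows only $\Sigma$ and may ask two kinds of query.

- **MembershipQuery**$(p)$: the teacher returns $R(p)$.
- **EquivQuery**$(\mathcal H)$: here $\mathcal H$ must be an automaton in the sense of Definition 2.1. The teacher returns `yes` if $\mathcal H$ recognizes $R$, and otherwise a pair on which $\mathcal H$ and $\mathcal A$ disagree.

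The learner maintains the following data.

1. A set $E$ of tests, initially $\{\varepsilon\}$, and a *bound* $N$, initially $1$.
2. A set $Z$ of *anchors*, initially $\{\varepsilon\}$. We write $X$ for the set of all prefixes of anchors.
3. The *basis* $S$. A class of $X$ is a *basis class* if it contains an anchor and its name has length less than $N$. The set $S$ consists of the names of the basis classes. In particular, $\varepsilon\in S$.
4. For each $s\in S$ and $i\in\{1,2\}$, an $i$-tree $T_i(s)$ with root $s$. A tree is *marked* once the learner has found that it leaks.

The sets $E$ and $Z$ and the number $N$ only grow. An *epoch* is a maximal part of the execution in which $N$, $Z$ and the partition of $X$ into $\sim$-classes do not change. The basis is constant during an epoch. Whenever an epoch begins, the basis is recomputed and every tree $T_i(s)$ is set to $\{s\}$, unmarked.

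The name of a basis class $C$ is *refuted* if it is apart from the members of $C$. A tree has *failed* if it is marked or has more than $N^2$ nodes. An $i$-tree $T$ is *closed* if, for all $t\in T$ and $c\in I_i$, there is $t'\in S\cup T$ with $tc\sim t'$.

A node will be added to a tree $T$ only if it is apart from all elements of $S\cup T$. This gives the following invariant.

**Lemma 3.2.** *If no name is refuted, then for every tree $T$ of the learner the elements of $S\cup T$ are pairwise apart.*

### 3.1 Hypothesis construction

A hypothesis consists of one tree for each element of the basis. It reads a single tape while it moves within a tree, and it can change tapes when it returns to the basis.

**Definition 3.3.** Suppose that no name is refuted, and that for every $s\in S$ there is a tape $i(s)$ such that $T(s):=T_{i(s)}(s)$ is closed and has not failed. The *hypothesis* $\mathcal H$ for this choice of tapes is the following automaton.

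- Its states are all $\langle s,t\rangle$ with $s\in S$ and $t\in T(s)$. The initial state is $\langle\varepsilon,\varepsilon\rangle$.
- The state $\langle s,t\rangle$ reads tape $i(s)$, and it is accepting iff $t\in R$.
- For $c\in I_{i(s)}$, let $t'$ be the element of $S\cup T(s)$ with $tc\sim t'$. The $c$-successor of $\langle s,t\rangle$ is $\langle t',t'\rangle$ if $t'\in S$, and $\langle s,t'\rangle$ otherwise.

The element $t'$ exists because $T(s)$ is closed, and it is unique by Lemma 3.2. The hypothesis need not read the tapes in the same order as $\mathcal A$.

### 3.2 Main loop of the algorithm

Algorithm 1 repeatedly applies the first rule whose condition holds.

**Algorithm 1.** CatchUp

```
loop
  if the name of a basis class C is refuted then                  (R1)
      SplitClass(C)
  else if T_1(s) and T_2(s) have both failed, for some s ∈ S then (R2)
      add the proper nodes of T_1(s) and T_2(s) to Z
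      N ← N + 1
  else if some T = T_i(s) is neither failed nor closed then       (R3)
      choose t ∈ T and c ∈ I_i with tc apart from all of S ∪ T
      add tc to T
  else                                                            (R4)
      H ← a hypothesis (Definition 3.3)
      if EquivQuery(H) = yes then return H
      else ProcCounterEx(H, w), where w is the counterexample
```

**(R1)** A refuted name shows that two inequivalent members of $X$ lie in one class. The learner finds a test that separates two such members.

**(R2)** If the search from $s$ has failed on both tapes, then the nodes of these two trees become anchors. All other trees are ignored, so the number of new anchors does not depend on the size of the basis.

**(R3)** A tree grows until it is closed or has failed. Thus it never has more than $N^2$ proper nodes.

**(R4)** If no other rule applies, the assumptions of Definition 3.3 hold, and the learner submits a hypothesis.

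We postpone the two subroutines. For now we need only that they add tests and mark leaking trees, and make no other change to the data.

The algorithm stops only when the teacher accepts, so our task is to bound its running time. The central fact is that (R2) discovers a state of the target, even though the learner cannot tell which new anchor represents it. Let
$$Q_Z=\{q\in Q\mid\text{some anchor is aligned with state }q\}.$$

**Theorem 3.4.** *Every application of (R2) that starts with $N\ge n$ strictly enlarges $Q_Z$.*

The theorem holds whether or not the root $s$ is equivalent to an aligned pair. This matters, since most anchors may correspond to no state at all. The bounds on the data follow.

**Theorem 3.5.** *At all times, $N<2n$, $|S|\le|Z|\le 6n^3$ and $|X|\in O(n^4)$. There are $O(n^4)$ epochs, and every hypothesis has at most $24n^5$ states.*

### 3.3 Splitting classes

Suppose that the name $c_1\cdots c_r$ of $C$ is apart from the members of $C$ by a test $e$. Let $[\varepsilon]=C_0\xrightarrow{c_1}\cdots\xrightarrow{c_r}C_r=C$ be a path that defines the name. For $1\le j\le r$, choose $g_j\in C_{j-1}$ with $g_jc_j\in C_j$. Put
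$$h_0=\varepsilon,\qquad h_j=g_jc_j\quad(1\le j\le r),\qquad e_j=c_{j+1}\cdots c_r\,e\quad(0\le j\le r).$$
SplitClass$(C)$ finds an index $j$ with $R(h_{j-1}e_{j-1})\ne R(h_je_j)$ and adds $e_{j-1}$ to $E$.

**Lemma 3.6.** *Such an index exists, and the new test splits a class of $X$. Hence every application of (R1) ends the epoch.*

### 3.4 Counterexample processing

Let $w$ be a counterexample, and let the maximal run of $\mathcal H$ on $w=w_0$ be
$$(\langle s_0,t_0\rangle,w_0)\to\cdots\to(\langle s_r,t_r\rangle,w_r),\qquad\text{where } w_{j-1}=c_jw_j.$$
Put $\beta_j=R(t_jw_j)$. ProcCounterEx$(\mathcal H,w)$ distinguishes two cases.

- If $\beta_0\ne\beta_r$, it uses binary search to find $j$ with $\beta_{j-1}\ne\beta_j$, and adds $w_j$ to $E$.
- If $\beta_0=\beta_r$, it marks $T(s_r)$.

The second case has no counterpart for one tape. It arises when $\mathcal H$ waits on an empty tape although the input should be accepted.

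**Lemma 3.7.** *In the first case, the new test makes $t_{j-1}c_j$ apart from all elements of $S\cup T(s_{j-1})$, where $S$ and $T(s_{j-1})$ are as in $\mathcal H$. In the second case, $w_r\ne\varepsilon$ and $T(s_r)$ leaks.*

### 3.5 Complexity

Within an epoch, every counterexample causes a tree to grow or to be marked. Together with Theorem 3.5, this gives our main result.

**Theorem 3.8.** *CatchUp learns every deterministic two-tape automaton with $n$ states in time polynomial in $n$, $k$ and $m$. It asks $O(n^9)$ equivalence queries and $k\,n^{O(1)}+O(n^9\log m)$ membership queries. Every hypothesis, including the output, is a deterministic two-tape automaton with at most $24n^5$ states.*

## 4 Applications

*Endmarkers.* Two-tape automata are often equipped with an endmarker $\dashv\;\notin\Sigma$, which makes them more expressive. An *endmarked automaton* is an automaton over $\Sigma\cup\{\dashv\}$. It defines the set of all $(x,y)\in\Sigma^*\times\Sigma^*$ for which it accepts $(x{\dashv},y{\dashv})$, and queries refer to this set.

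**Corollary 4.1.** *Endmarked automata are learnable in polynomial time, with endmarked automata of $O(n^5)$ states as hypotheses.*

*Minimization.* Because the hypotheses are deterministic, the teacher for a given automaton can be implemented efficiently. Because their size does not depend on $m$, the size of the result does not depend on the automaton we started from.

**Theorem 4.2.** *There is a polynomial-time algorithm that, given an automaton $\mathcal B$, computes an equivalent automaton with at most $24n^5$ states, where $n$ is the least number of states of an automaton equivalent to $\mathcal B$.*

The bound cannot be lowered to $n$ unless P = NP.

**Theorem 4.3.** *Given an alphabet, an automaton $\mathcal B$ over it and a number $\ell$, it is NP-hard to decide whether $\mathcal B$ is equivalent to an automaton with at most $\ell$ states.*

*Linear languages.* A tuple as in Definition 2.1 can also be run on a single word. A state with $\tau(q)=1$ consumes the first remaining letter, and a state with $\tau(q)=2$ consumes the last one. The word is accepted if the state is accepting when no letter remains. These are the *deterministic linear automata*. They recognize the class 2detLIN, which includes the even linear languages [9].

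**Theorem 4.4.** *Deterministic linear automata are learnable from membership and equivalence queries on words, with deterministic linear automata as hypotheses, within the bounds of Theorem 3.8.*

## 5 Conclusions and Future Work

Deterministic two-tape automata are properly learnable in polynomial time. The learner does not need to identify the reading order of the target. It suffices that every pair has one tape along which the target catches up, and that both tapes can be tried at polynomial cost.

We have not optimized the exponents, and they are too large for practical use. For minimization, a wide gap remains between Theorems 4.2 and 4.3.

Our proof does not cover three or more tapes. While an automaton holds a buffer on one tape, it may then alternate between two others in an unknown order, so Lemma 2.4 has no direct analogue. We leave open whether proper learning in polynomial time is possible for every fixed number of tapes.

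## A Omitted Proofs

### Proof of Lemma 2.4

Let $q_0\cdot p=(q,b)$ and put $i=\tau(q)$. Then $b\in I_{\bar\imath}^*$ and $|b|\le|p|$. Let $T$ be an $i$-tree with root $p$ and without aligned proper nodes. For $t\in T$, write $q_0\cdot t=(q_t,b_t)$.

We claim that $\tau(q_t)=i$ and that $b_t$ is a suffix of $b$. This holds for the root. Suppose that it holds for $t$, and let $tc\in T$ with $c\in I_i$. Since $b_t$ and $c$ commute, (1) gives
$$q_0\cdot(tc)=q_t\cdot(c\,b_t)=\delta(q_t,c)\cdot b_t.$$
Hence $b_{tc}$ is a suffix of $b_t$. It is nonempty because $tc$ is not aligned. The run has thus stopped with unread letters on tape $\bar\imath$, which forces $\tau(q_{tc})=i$. This proves the claim.

For a proper node $t$, the buffer $b_t$ is one of the $|b|$ nonempty suffixes of $b$. So the proper nodes lead to at most $n|b|$ configurations, and part 1 follows from (2).

Now let $t\in T$ and let $d\in I_{\bar\imath}^*$ be nonempty. No step is possible from $(q_t,b_td)$, because $\tau(q_t)=i$. By (1), $q_0\cdot(td)=(q_t,b_td)$. This buffer is nonempty, so $td\notin R$, which proves part 2. ∎

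### Proof of Lemma 2.7

Let $c_1,\dots,c_r$ be the symbols that $\mathcal A$ reads on $z$, in order, and put $g_j=c_1\cdots c_j$. Since $z$ is aligned, $g_r=z$. Each $g_j$ is a prefix of $z$, so it lies in $X$. Each $g_j$ is aligned, because the run on $g_j$ reads exactly $c_1,\dots,c_j$.

Thus $[g_0],\dots,[g_r]$ is a walk from $[\varepsilon]$ to $[z]$ in the class graph. By (2), aligned pairs with the same state lie in the same class. The walk therefore visits at most $n$ distinct vertices, and it contains a path to $[z]$ with at most $n-1$ edges. ∎

### Proof of Lemma 3.2

If no name is refuted, the name of each basis class is $\sim$-related to the members of that class. Members of distinct classes are apart, so the elements of $S$ are pairwise apart.

Each proper node of $T$ was added in the current epoch. At that moment it was apart from all elements of $S$ and from all earlier nodes of $T$. The set $S$ has not changed since then, and apartness persists. ∎

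### Proof of Theorem 3.4

Suppose that (R2) is applied to $s$ with $N\ge n$. Since (R1) was not applicable, no name is refuted. Let $i$ be the tape that Lemma 2.4 provides for $s$, and let $T=T_i(s)$.

We first show that $T$ has an aligned proper node. The tree has failed, so there are two cases.

- If $T$ is marked, then it leaks, and part 2 of Lemma 2.4 gives such a node.
- Otherwise $T$ has at least $N^2$ proper nodes, and they are pairwise inequivalent by Lemma 3.2. Since $|s|<N$, we have $n|s|<N^2$. Part 1 of Lemma 2.4 gives such a node.

Let $z$ be an aligned proper node of $T$, with state $q$. After the rule is applied, $z$ is an anchor, so $q\in Q_Z$.

Assume that some earlier anchor $z'$ is also aligned with state $q$, and consider the data just before the rule is applied. By (2), $z\sim z'$. By Lemma 2.7, the name $s'$ of $[z']$ has length less than $n\le N$. Hence $[z']$ is a basis class and $s'\in S$. As $s'$ is not refuted, $z\sim z'\sim s'$. But $z$ is a proper node of $T$, so it is apart from all elements of $S$. This contradiction shows that $q$ is new. ∎

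### Proof of Theorem 3.5

Only (R2) changes $N$ or $Z$. It is applied at most $n-1$ times with $N<n$. Initially $Q_Z=\{q_0\}$, so by Theorem 3.4 it is applied at most $n-1$ times with $N\ge n$. Hence $N\le 2n-1$.

An application with bound $N$ adds at most $2N^2$ anchors. Every basis class contains an anchor, so
$$|S|\le|Z|\le 1+2\sum_{N=1}^{2n-2}N^2\le 6n^3.$$
A hypothesis consists of $|S|$ trees with at most $N^2\le 4n^2$ nodes each. It therefore has at most $24n^5$ states.

To bound $|X|$, consider a 1-tree with root $(x,y)$ whose proper nodes become anchors. Here $|x|+|y|<N$. Let $(x',y')$ be a prefix of a node. Then $x'$ is a prefix of $x$ or the first component of a proper node, which gives at most $N+N^2$ choices. Also, $y'$ is a prefix of $y$, which gives at most $N$ choices. So the tree contributes at most $2N^3$ elements to $X$, and the same holds for a 2-tree. Summing over all applications of (R2) gives $|X|\in O(n^4)$.

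An epoch ends either through (R2) or because a class of $X$ is split. The number of classes never decreases and is at most $|X|$. Hence there are $O(n^4)$ epochs. ∎

### Proof of Lemma 3.6

We have $h_0e_0=c_1\cdots c_r\,e$ and $h_re_r=h_re$, with $h_r\in C$. By the choice of $e$, $R(h_0e_0)\ne R(h_re_r)$, so a suitable index $j$ exists. Since $h_je_j=g_jc_je_j=g_je_{j-1}$, we obtain
$$R(h_{j-1}e_{j-1})\ne R(g_je_{j-1}).$$
Both $h_{j-1}$ and $g_j$ belong to $C_{j-1}$, so the test $e_{j-1}$ splits this class. ∎

### Proof of Lemma 3.7

In the first case, $\beta_{j-1}\ne\beta_j$ means that $R(t_{j-1}c_jw_j)\ne R(t_jw_j)$. So the test $w_j$ makes $t_{j-1}c_j$ apart from $t_j$. By Definition 3.3, $t_j$ was the only element of $S\cup T(s_{j-1})$ from which $t_{j-1}c_j$ was not yet apart.

In the second case, $t_0=\varepsilon$ gives $R(w)=\beta_0=\beta_r=R(t_rw_r)$. Suppose that $w_r=\varepsilon$. Then $\mathcal H$ accepts $w$ iff $t_r\in R$, that is, iff $w\in R$. This is impossible for a counterexample.

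Hence $w_r\ne\varepsilon$, and $\mathcal H$ rejects $w$. It follows that $w\in R$, and therefore $t_rw_r\in R$. Since the run is maximal, $w_r$ lies on the tape other than $i(s_r)$. Thus $T(s_r)$ leaks. ∎

### Proof of Theorem 3.8

Each application of (R1) or (R2) ends an epoch, so by Theorem 3.5 these rules are applied $O(n^4)$ times.

In one epoch there are $2|S|\in O(n^3)$ trees. Each receives at most $N^2$ nodes and at most one mark. So (R3) is applied $O(n^5)$ times per epoch.

Consider two consecutive applications of (R4) in the same epoch. By Lemma 3.7, the first of them has one of two effects.

- It marks a tree of the hypothesis. This tree had not failed, so it was unmarked.
- It causes a tree of the hypothesis to be no longer closed. This tree has not failed, so (R3) is applied before the next application of (R4).

Hence (R4) is also applied $O(n^5)$ times per epoch. Altogether there are $O(n^9)$ rule applications. The algorithm therefore terminates, and it does so with a hypothesis that the teacher has accepted. The size of the hypotheses is given by Theorem 3.5.

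It remains to bound the cost of the rules. Each application adds at most one test, so $|E|\in O(n^9)$. A test added by (R4) has length at most $m$. A test added by (R1) is longer than an existing test by less than $2n$. All tests thus have length $m+O(n^5)$.

In one epoch, the learner evaluates $\sim$ only on members of $X$, names of basis classes, nodes, and extensions of nodes by one symbol. These are $O(kn^5)$ pairs, each of length $O(n^2)$. Combining them with all tests takes $k\,n^{O(1)}$ membership queries over the whole execution. As $\varepsilon\in E$, these queries also determine the accepting states. Each call of SplitClass takes $O(n)$ further queries, and each call of ProcCounterEx takes $O(1+\log(m+1))$. Class graphs, names and hypotheses are computed from the answers in polynomial time. ∎

### Proof of Corollary 4.1

Let the target have $n$ states and define $R_0\subseteq\Sigma^*\times\Sigma^*$. Put $R=\{(x{\dashv},y{\dashv})\mid(x,y)\in R_0\}$.

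The set $R$ is recognized by an automaton with $4n+1$ states. This automaton simulates the target and records, for each tape, whether $\dashv$ has been read. It enters a rejecting sink if it reads from a tape after its endmarker. A state is accepting if the simulated state is accepting and both endmarkers have been read.

We run CatchUp for $R$. A membership query $(x{\dashv},y{\dashv})$ with $x,y\in\Sigma^*$ is passed to the teacher as $(x,y)$. All other membership queries receive the answer $0$. Each hypothesis is submitted as an endmarked automaton. If the teacher accepts it, we stop. If the teacher returns $(x,y)$, then $(x{\dashv},y{\dashv})$ is a valid counterexample for $R$. Theorem 3.8 now applies. ∎

### Proof of Theorem 4.2

We use two published results.

- Equivalence of deterministic two-tape automata is decidable in polynomial time [5].
- Two inequivalent automata with $\ell$ states in total disagree on a pair of length less than $\ell$ ([6]; see also [15, Theorem 2]).

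For the first result it is immaterial that our automata have no endmarkers. To add them, let a state that reads $\dashv$ check that it is accepting and that the other tape is also at its endmarker. This takes a constant number of extra states.

We first explain how to find a counterexample for inequivalent automata $\mathcal B$ and $\mathcal H$ with $\ell$ states in total. For a pair $p$ and $\mathcal C\in\{\mathcal B,\mathcal H\}$, let
$$\mathcal C_p=\{e\mid \mathcal C\text{ accepts }pe\text{ and }|pe|<\ell\}.$$
An automaton for $\mathcal C_p$ can be built in polynomial time. Its state consists of a state of $\mathcal C$, the unread suffix of the buffer left by $p$, and a counter up to $\ell$. So we can test in polynomial time whether $\mathcal B_p=\mathcal H_p$.

By the second result, $\mathcal B_\varepsilon\ne\mathcal H_\varepsilon$. Whenever $\mathcal B_p\ne\mathcal H_p$, either $p$ is a counterexample or $\mathcal B_{pc}\ne\mathcal H_{pc}$ for some symbol $c$. Both sets are empty when $|p|\ge\ell$. Extending $p$ one symbol at a time therefore yields a counterexample of length less than $\ell$.

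Now run CatchUp, answering its queries from $\mathcal B$. The answers are also valid for a smallest automaton equivalent to $\mathcal B$, so we may apply Theorem 3.8 with that automaton as the target. All hypotheses have at most $24n^5$ states. Hence $m<|\mathcal B|+24n^5$, where $|\mathcal B|\ge n$ is the number of states of $\mathcal B$, and the total time is polynomial. ∎

### Proof of Theorem 4.3

We reduce from Vertex Cover. Let $(V,J)$ be a graph without loops, and orient its edges arbitrarily. Put $\Delta=V\cup J\cup\{a,b\}$, with fresh letters $a,b$. Let $W$ consist of all pairs over $\Delta$ of length at most $1$, together with the three pairs
$$(au,e),\qquad(u,be),\qquad(av,be)$$
for every edge $e$ from $u$ to $v$. Add a fresh letter $\sigma_w$ for each $w\in W$, and let
$$R_W=\{(\sigma_w,\varepsilon)\,w\mid w\in W\}.$$

Call a set $K$ of pairs a *support* if $W\subseteq K$ and every nonempty $p\in K$ has the form $cp'$, with $c$ a symbol and $p'\in K$. Let $\mu$ be the least size of a support.

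*Step 1: the smallest automaton for $R_W$ has $\mu+2$ states.*

Given a support $K$, take as states the elements of $K$, an initial state and a rejecting sink. The initial state reads tape 1 and moves to $w$ on $\sigma_w$. For each nonempty $p\in K$, fix a decomposition $p=cp'$ with $p'\in K$. The state $p$ reads the tape of $c$ and moves to $p'$ on $c$. The state $\varepsilon$ is the only accepting state, and all remaining transitions lead to the sink. From state $p$ exactly the pair $p$ is accepted, so the automaton recognizes $R_W$. Taking for $K$ all suffixes of elements of $W$, we obtain in polynomial time the automaton $\mathcal B$ of the reduction.

Conversely, consider any automaton for $R_W$, and let $R_q$ be the set of pairs accepted from state $q$. For $c\in I_{\tau(q)}$, we have $R_{\delta(q,c)}=\{p\mid cp\in R_q\}$. The initial state reads tape 1, since $(\sigma_\varepsilon,\varepsilon)\in R_W$. Its successor on $\sigma_w$ accepts exactly $w$, and its successor on $a$ accepts nothing.

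Let $K=\{p\mid R_q=\{p\}\text{ for some state }q\}$. Then $W\subseteq K$. If $R_q=\{p\}$ with $p\ne\varepsilon$, then $p=cp'$ for some $c\in I_{\tau(q)}$, and $R_{\delta(q,c)}=\{p'\}$. So $K$ is a support. Counting also the initial state and a state that accepts nothing, the automaton has at least $\mu+2$ states.

*Step 2: $\mu=|W|+2|J|+\gamma$, where $\gamma$ is the least size of a vertex cover.*

Given a vertex cover $C$, add to $W$ the pair $(ax,\varepsilon)$ for every $x\in C$. For each edge $e$ from $u$ to $v$, also add

- $(\varepsilon,be)$ and $(v,be)$ if $u\in C$;
- $(u,e)$ and $(av,e)$ otherwise, in which case $v\in C$.

In the first case, deleting first letters leads from $(au,e)$ to $(au,\varepsilon)$, from $(u,be)$ to $(\varepsilon,be)$, and from $(av,be)$ via $(v,be)$ to $(\varepsilon,be)$. In the second case, it leads from both $(au,e)$ and $(u,be)$ to $(u,e)$, and from $(av,be)$ via $(av,e)$ to $(av,\varepsilon)$. All pairs over $\Delta$ of length at most $1$ lie in $W$. So we have a support of size $|W|+2|J|+|C|$.

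Conversely, let $K$ be a support, and put $C_0=\{x\in V\mid(ax,\varepsilon)\in K\}$. For an edge $e$ from $u$ to $v$, let
$$K_e=K\cap\{(v,be),\ (av,e),\ (u,e),\ (v,e),\ (\varepsilon,be)\}.$$
The sets $K_e$ are pairwise disjoint, and they contain no element of $W$ and no pair $(ax,\varepsilon)$. The pair $(av,be)$ forces $(v,be)$ or $(av,e)$ into $K_e$. The pair $(u,be)$ forces $(u,e)$ or $(\varepsilon,be)$ into $K_e$. Hence $|K_e|\ge2$.

Suppose that neither $u$ nor $v$ is in $C_0$. Then $(au,e)$ forces $(u,e)$ into $K_e$. An element of length $3$ in $K_e$ forces $(v,e)$ or $(\varepsilon,be)$ into $K_e$ as well. Hence $|K_e|\ge3$ for every edge that $C_0$ does not cover. Adding to $C_0$ one endpoint of each such edge gives a vertex cover of size at most $|K|-|W|-2|J|$.

By Steps 1 and 2, the graph has a vertex cover of size at most $g$ iff $\mathcal B$ is equivalent to an automaton with at most $|W|+2|J|+g+2$ states. ∎

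### Proof of Theorem 4.4

Let the target $\mathcal A$, run as a linear automaton, recognize $L$. For a pair $p=(x,y)$, let $\widehat p$ be $x$ followed by the reversal of $y$. We run CatchUp for $R=\{p\mid\widehat p\in L\}$. A membership query for $R$ is a single membership query for $L$.

We define configurations and alignment by reading $\mathcal A$ as a two-tape automaton. Removing a leading symbol of $I_1$ from a pair removes the first letter of its word, and removing a leading symbol of $I_2$ removes the last letter. Hence, if $q_0\cdot p=(q,b)$, the linear run on $\widehat{pe}$ reaches $q$ with the word $\widehat{be}$ remaining. So $R(pe)$ depends only on $q$, $b$ and $e$, and (2) holds for $R$.

Each hypothesis $\mathcal H$ is submitted as a linear automaton, and we stop if the teacher accepts it. Otherwise the teacher returns a word $v$. Let $c_1,\dots,c_r$ be the symbols consumed by the linear run of $\mathcal H$ on $v$, and put $w=c_1\cdots c_r$. Then $\widehat w=v$. The two-tape run of $\mathcal H$ on $w$ passes through the same states and ends with an empty buffer. So $w$ is a counterexample for $R$. The second case of Lemma 3.7 cannot occur for it, and therefore no tree is ever marked.

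Part 2 of Lemma 2.4 is needed only for marked trees. Every other step in the proof of Theorem 3.8 relates $R$ to $\mathcal A$ through (2) alone. The same bounds therefore hold. ∎
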